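\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}

\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation for Ricci expanders]{A short proof of unique continuation at infinity for Ricci expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deruelle and Schulze showed that the rescaled difference of two expanding gradient Ricci solitons with the same asymptotic cone has an $L^2$ trace at infinity, which vanishes only if the solitons agree near infinity. We derive this theorem from one differential inequality for an indefinite energy on the link. The argument also shows that the trace is smooth and is attained smoothly, at a quadratic rate. The existence of the relative entropy then follows by integration along rays.
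\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

An \textit{expanding gradient Ricci soliton}, or \textit{expander}, is a Riemannian manifold $(M^n,g)$ together with a function $f$ such that
\begin{equation}\label{eq:soliton}
\Li_{\nabla^gf}\,g=g+2\Ric(g).
\end{equation}
If $\varphi_t$ is the flow of $-\nabla^gf/t$ with $\varphi_1=\mathrm{Id}$, then $g(t):=t\varphi_t^*g$ solves the Ricci flow. We put $f(t):=\varphi_t^*f$. When $g$ is complete and its curvature decays quadratically with derivatives, the initial condition of this flow is a cone $(C(S),g_C:=dr^2+r^2g_S)$ over a closed Riemannian manifold $(S,g_S)$.

The cone does not determine the expander, as the examples of Angenent--Knopf \cite{AK} show, and one would like to know which datum at infinity is missing. For Ricci flat cones, Deruelle \cite{Der} proved by Carleman estimates that it is one symmetric $2$-tensor along the link. His uniqueness theorem also covers cones with small Ricci curvature, provided that this tensor is assumed to exist. Arbitrary cones were treated by Deruelle--Schulze \cite{DS}. The purpose of this article is to give a short and elementary proof of their result.

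\subsection{Main results}

Let $X:=\frac r2\partial_r$ and $E:=\{r>r_0\}\subset C(S)$. For a tensor $T$ on $E$, we write $T=\calO(r^{-p})$ if $|(\nabla^{g_C})^kT|_{g_C}\le C_kr^{-p-k}$ near infinity for \emph{every} $k\ge0$. We say that two expanders $(M_i^n,g_i,f_i)_{i=1,2}$ \textit{come out of the cone $C(S)$} if the complement of a compact set in each $M_i$ is identified with $E$ in such a way that
\begin{equation}\label{eq:gauge}
g_i=g_C+\calO(r^{-2}),\qquad \nabla^{g_i}f_i=X,\qquad i=1,2.
\end{equation}
This is the gauge used in \cite{DS}: see Section \ref{sec:gauge}.

\begin{theo}[Trace at infinity and unique continuation]\label{thm:main}
Let $(M_i^n,g_i,f_i)_{i=1,2}$ be two expanders coming out of $C(S)$. Then there is a smooth symmetric $2$-tensor $\sigma$ on $S$, with $\Div_{g_S}\sigma=0$, such that
\begin{equation}\label{eq:main}
r^ne^{\frac{r^2}{4}}(g_2-g_1)=h_\infty+\calO(r^{-2}),\qquad h_\infty=(\tr_{g_S}\sigma)\,dr^2+r^2\sigma .
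\end{equation}
The trace at infinity $h_\infty$ is zero if and only if $g_1=g_2$ outside a compact set.
\end{theo}

This contains \cite[Theorem 1.1]{DS}, where the limit is taken in $L^2(S)$ and the divergence is understood weakly. It also gives the integral rates of convergence for $g_2-g_1$ proved there: see Remark \ref{rk:rates}.

The proof in \cite{DS}, which is the only earlier one we know for general cones, adapts the frequency function method of Bernstein \cite{Ber} to a system for $g_2-g_1$ and its Bianchi one-form. It first establishes Gaussian integrability, then estimates three coupled frequency functions, and finally improves their decay by iteration. None of these steps is needed here.

Our argument is best seen on a model. In the variable $s=\log f_1$, the rescaled difference of the Ricci tensors solves a perturbation of
\[
\ddot u-e^s\dot u+\Delta_Su=0 .
\]
For this equation, the indefinite energy $\calE=\int_S(|du|^2-|\dot u|^2)$ satisfies $\dot\calE=-2e^s\int_S|\dot u|^2$. If $\calE$ were ever negative, $\dot u$ would grow too fast for the two solitons to have the same cone. So $\calE\ge0$, the function $e^s\int_S|\dot u|^2$ is integrable, and $u$ has a limit. If $u$ is not zero, a suitable \emph{bounded} weight makes the corresponding energy negative at one radius, hence at all larger radii. This prevents the limit from being zero.

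Several ingredients come from earlier work. Giving a sign to a weighted energy on one sphere by means of a large parameter, and propagating that sign by monotonicity, is Kato's method for the reduced wave equation \cite{Kato}. Coupling an elliptic or parabolic equation for the curvature to an ODE for the metric is a device of Biquard \cite{Biq}, Kotschwar \cite{Kot1} and Kotschwar--Wang \cite{KW}. For expanders, the system formed by the differences of the Ricci tensors and of the metrics, with its Gaussian rescaling, appears in \cite{Der}. Writing the second derivatives of $g_2-g_1$ as a divergence follows Kotschwar \cite{Kot2}, who also replaced Carleman estimates by an energy argument in the backward uniqueness problem for the Ricci flow \cite{Kot3}. What we add is the energy \eqref{eq:energy}. It accommodates this divergence term, it yields the sharp decay, the trace and unique continuation together, and it applies unchanged to all derivatives along the link.

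The second main result of \cite{DS} is a quick consequence of the pointwise estimate \eqref{eq:main}.

\begin{theo}[Relative entropy, {\cite[Theorem 1.2]{DS}}]\label{thm:entropy}
Let $(M_i^n,g_i,f_i)_{i=1,2}$ be two complete expanders coming out of $C(S)$, normalized by $|\nabla^{g_i}f_i|^2_{g_i}+\R_{g_i}=f_i$. Then
\[
\lim_{R\to+\infty}\bigg(\int_{f_2(t)\le R}\frac{e^{f_2(t)}}{(4\pi t)^{\frac n2}}\,d\mu_{g_2(t)}-\int_{f_1(t)\le R}\frac{e^{f_1(t)}}{(4\pi t)^{\frac n2}}\,d\mu_{g_1(t)}\bigg)
\]
exists, is finite, and does not depend on $t>0$.
\end{theo}

\subsection{Outline of paper}

Section \ref{sec:setup} turns the two soliton equations into an ODE-PDE system on a half-cylinder over $S$. Section \ref{sec:energy} contains the energy inequality, Lemma \ref{lem:energy}, and its two consequences: the existence of a limit and unique continuation. Theorem \ref{thm:main} is proved in Section \ref{sec:trace} and Theorem \ref{thm:entropy} in Section \ref{sec:entropy}. Beyond the standard soliton identities, the proofs only quote the Sobolev embedding theorem on $S$.

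\section{Setup}\label{sec:setup}

\subsection{The gauge at infinity}\label{sec:gauge}

Hypothesis \eqref{eq:gauge} is justified by the following result of Conlon--Deruelle--Sun, which is also the starting point of \cite{DS}. It plays no other role below.

\begin{theo}[{\cite[Section 3.1]{CDS}}]
Let $(M^n,g,f)$ be a complete expander such that $|(\nabla^g)^k\Rm(g)|_g\,d_g(p,\cdot)^{2+k}$ is bounded for some $p\in M$ and each $k\geq0$. Then, on each end of $M$, a neighbourhood of infinity can be identified with a region $\{r>r_0\}$ of a cone over a closed Riemannian manifold, so that $\nabla^gf=\frac r2\partial_r$ and $g=g_C+\calO(r^{-2})$.
\end{theo}

From now on we assume \eqref{eq:gauge}, and we increase $r_0$ whenever this is convenient. Constants may depend on the two solitons.

It will be useful to treat tensors as vector valued functions. Fix vector fields $Y_1,\dots,Y_m$ on $S$ which span every tangent space, and regard them as vector fields on $E$ commuting with $Y_0:=r\partial_r$. The fields $e_a:=r^{-1}Y_a$, $0\le a\le m$, span $TE$ and satisfy
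\begin{equation}\label{eq:frame}
e_a=\calO(1),\qquad \nabla^{g_C}_{\partial_r}e_a=0,\qquad [X,e_a]=-\tfrac12e_a .
\end{equation}
We identify a $2$-tensor $T$ with the list of its components $T(e_a,e_b)$, and similarly for other tensors. \textbf{Vector fields and the scalar Laplacian act on these lists componentwise.} For example, $\Li_XT=XT+T$ for a $2$-tensor $T$.

We denote by $Y^{\le k}T$ the list of all $Y_{a_1}\cdots Y_{a_j}T$ with $0\le j\le k$. Then $T=\calO(r^{-p})$ if and only if $r^pY^{\le k}T$ is bounded near infinity for each $k$. Integration along rays shows that, for $p>0$,
\begin{equation}\label{eq:rays}
XT=\calO(r^{-p})\quad\text{and}\quad\lim_{r\to+\infty}T=0\qquad\Longrightarrow\qquad T=\calO(r^{-p}).
\end{equation}
Finally, $\calO(r^{-p})*(T_1,\dots,T_l)$ stands for any list of linear combinations of the entries of $T_1,\dots,T_l$ whose coefficients are $\calO(r^{-p})$. Thus $(\nabla^{g_i})^kT=\calO(r^{-k})*Y^{\le k}T$.

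\subsection{Soliton identities}

After adding a constant to $f_i$ on each component of $E$, both solitons satisfy the standard identities (see \cite[Chapter 4]{CLN})
\begin{gather}
Xf=|X|_g^2=f-\R_g,\qquad \Delta_gf+Xf=f+\frac n2,\label{eq:id-f}\\
\Div_g\Ric(g)+\Ric(g)(X,\cdot)=0,\label{eq:id-div}\\
\Delta_{L,g}\Ric(g)+\Li_X\Ric(g)=0.\label{eq:id-ric}
\end{gather}
Here $\R_g$ is the scalar curvature and $\Delta_{L,g}$ is the Lichnerowicz Laplacian. Identity \eqref{eq:id-ric} is the evolution equation $\partial_t\Ric=\Delta_L\Ric$ for $g(t)$ at $t=1$.

By \eqref{eq:gauge}, $\Rm(g_i)=\calO(r^{-2})$. By \eqref{eq:id-f}, $r^{-2}f_i\to\frac14$ and $X(r^{-2}f_i)=-r^{-2}\R_{g_i}=\calO(r^{-4})$. Hence \eqref{eq:rays} gives
\begin{equation}\label{eq:f}
f_i=\frac{r^2}{4}+\calO(r^{-2}).
\end{equation}

We take $g:=g_1$ and $f:=f_1$ as a reference, and we use $s:=\log f$ and the projection to $S$ as coordinates. They identify a neighbourhood of infinity with $[s_0,+\infty)\times S$. A dot denotes $\partial_s$, so that $\dot f=f=e^s$. We write $D_1,\dots,D_m$ for the lifts of $Y_1,\dots,Y_m$ which are tangent to the level sets of $s$. They commute with $\partial_s$, and $D^{\le k}$ has the same meaning as $Y^{\leq k}$, with these fields only. Since $s=\log(r^2/4)+\calO(r^{-4})$,
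\begin{equation}\label{eq:fields}
\partial_s=\frac{f}{|X|_g^2}X=\big(1+\calO(r^{-4})\big)X,\qquad D_i=Y_i+\calO(r^{-4})\,\partial_s .
\end{equation}
In particular, the classes $\calO(r^{-p})$ can equally be defined with $\partial_s$ and the $D_i$.

Because $\partial_s$ is proportional to $\nabla^gf$, it is orthogonal to the level sets of $s$. Therefore
\[
g=\Omega\,\big(ds^2+\gamma(s)\big),\qquad \Omega:=\frac{f^2}{|X|_g^2}=\frac{r^2}{4}+\calO(r^{-2}),
\]
where the $\gamma(s)$ are metrics on $S$ with $\gamma(Y_i,Y_j)=4g_S(Y_i,Y_j)+\calO(r^{-2})$.

Let $d$ be the differential along $S$. For a one-form $\omega$ on $S$, put $\delta\omega:=-\Div_{g_S}(\omega^\sharp)$, where $\sharp$ refers to $\gamma(s)$. The operator $-\delta d$ differs from $\Delta_\gamma$ by first order terms. The formula for the Laplacian of a conformal metric then shows that, for functions $u$ and with $\Delta:=\Delta_g$,
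\begin{equation}\label{eq:laplace}
\Omega\,\Delta u=\ddot u-\delta du+\calO(1)*(\dot u,D^{\le1}u),\qquad \Omega\,Xu=f\dot u .
\end{equation}

\subsection{An ODE-PDE system}

Let $h:=g_2-g_1$ and $\calR:=\Ric(g_2)-\Ric(g_1)$. Subtracting the two soliton equations \eqref{eq:soliton} gives
\begin{equation}\label{eq:ode}
Xh=2\calR .
\end{equation}
Recall that $g_2^{-1}-g_1^{-1}=-g_2^{-1}hg_1^{-1}$, that the tensor $\Gamma:=\nabla^{g_2}-\nabla^{g_1}$ is a sum of contractions of $g_2^{-1}\otimes\nabla^gh$, and that $\Rm(g_2)-\Rm(g_1)$ is linear in $\nabla^g\Gamma$ and $\Gamma\otimes\Gamma$. These three differences are thus of the form $\calO(r^{-k})*Y^{\le k}h$ with $k=0,1,2$ respectively. As $\Ric(g_2)=\calO(r^{-2})$, we get
\begin{align}
\calR&=\calO(r^{-2})*Y^{\le2}h,\label{eq:diff-ric}\\
(\Div_{g_1}-\Div_{g_2})\Ric(g_2)&=\calO(r^{-3})*Y^{\le1}h,\label{eq:diff-div}\\
(\Delta_{L,g_1}-\Delta_{L,g_2})\Ric(g_2)&=\calO(r^{-4})*Y^{\le2}h.\label{eq:diff-lap}
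\end{align}

\begin{lemma}\label{lem:rapid}
The tensors $h$ and $\calR$ are $\calO(r^{-p})$ for every $p$.
\end{lemma}

\begin{proof}
We know that $h=\calO(r^{-2})$. If $h=\calO(r^{-p})$ with $p>0$, then $Xh=2\calR=\calO(r^{-p-2})$ by \eqref{eq:diff-ric}, so $h=\calO(r^{-p-2})$ by \eqref{eq:rays}.
\end{proof}

We now rescale by the expected decay of $\calR$. Define
\[
q:=\frac n2-1,\qquad \Psi:=f^qe^f,\qquad w:=\Psi\calR,\qquad y:=\Psi h .
\]

\begin{prop}\label{prop:system}
On $[s_0,+\infty)\times S$,
\begin{align}
\ddot w-f\dot w-\delta dw&=\calO(1)*(\dot w,D^{\le1}w)+\calO(r^{-2})*D^{\le2}y,\label{eq:w}\\
\dot y-fy&=qy+\big(2+\calO(r^{-4})\big)w.\label{eq:y}
\end{align}
\end{prop}

\begin{proof}
Since $\dot\Psi=(f+q)\Psi$, equation \eqref{eq:y} follows from \eqref{eq:ode} and \eqref{eq:fields}.

To prove \eqref{eq:w}, we first compare $\Delta_{L,g}$ with the componentwise Laplacian. For a $2$-tensor $T$, the Leibniz rule gives
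\[
\Delta\big(T(e_a,e_b)\big)=(\Delta_{L,g}T)(e_a,e_b)+2g^{jl}(\nabla^g_jT)\big(\nabla^g_l(e_a\otimes e_b)\big)+\calO(r^{-2})*T .
\]
Replacing $g$ by $g_C$ in the middle term costs $\calO(r^{-4})*Y^{\le1}T$. After this replacement, the radial direction does not contribute, by \eqref{eq:frame}. So
\[
\Delta T=\Delta_{L,g}T+\calO(r^{-2})*D^{\le1}T+\calO(r^{-4})*\dot T .
\]
Next, \eqref{eq:id-ric} shows that $(\Delta_{L,g}+\Li_X)\calR$ is the left side of \eqref{eq:diff-lap}. Since $\dot h=\calO(1)*\calR$, we have $Y^{\le2}h=\calO(1)*(D^{\le2}h,D^{\le1}\calR,\dot\calR)$. Altogether,
\begin{equation}\label{eq:R}
(\Delta+X+1)\calR=\calO(r^{-2})*D^{\le1}\calR+\calO(r^{-4})*(\dot\calR,D^{\le2}h).
\end{equation}

It remains to conjugate by $\Psi$. By \eqref{eq:id-f} and the choice of $q$,
\[
\Psi(\Delta+X+1)\Psi^{-1}=1-\Big(1+\frac qf\Big)\Big(f+\frac n2\Big)+\Big(\Big(1+\frac qf\Big)^2+\frac q{f^2}\Big)(f-\R_g)=\calO(r^{-2}).
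\]
As $\nabla^g\log\Psi=(1+q/f)X$, it follows that
\[
\Psi(\Delta+X+1)\calR=\Delta w-\Big(1+\frac{2q}f\Big)Xw+\calO(r^{-2})\,w .
\]
Multiply \eqref{eq:R} by $\Omega\Psi$, and use \eqref{eq:laplace}, $D_i\Psi=0$ and $\Psi\dot\calR=\dot w-(f+q)w$. The result is \eqref{eq:w}.
\end{proof}

The second derivatives of $y$ in \eqref{eq:w} can be moved inside the divergence $\delta$. The resulting system keeps its form under differentiation along $S$.

\begin{coro}\label{coro:system}
Let $k\ge0$, $u:=D^{\le k}w$ and $v:=D^{\le k+1}y$. There is a matrix $\alpha(s)$ of one-forms on $S$ such that, on $[s_0,+\infty)\times S$,
\begin{gather}
C^{-1}g_S\le\gamma\le Cg_S,\qquad |\dot\gamma|+|\alpha|+|\dot\alpha|\le Cf^{-1},\label{eq:H1}\\
|\ddot u-f\dot u-\delta(du+\alpha v)|+|\dot v-fv|\le C\big(|u|+|du|+|\dot u|+|v|\big),\label{eq:H2}\\
|\dot u|+|v|\le C_pf^{-p}e^f\quad\text{for every $p$.}\label{eq:H3}
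\end{gather}
\end{coro}

\begin{proof}
The fields $D_i$ commute with $\partial_s$ and with multiplication by $f$, and $[D_i,\delta d]=\calO(1)*D^{\le2}$. Applying $D^{\le k}$ to \eqref{eq:w} and $D^{\le k+1}$ to \eqref{eq:y} therefore gives
\begin{align*}
\ddot u-f\dot u-\delta du&=\sum_{i=1}^mA_iD_iv+\calO(1)*(\dot u,D^{\le1}u,v),\\
\dot v-fv&=\calO(1)*(D^{\le1}u,v),
\end{align*}
for some matrices $A_i=\calO(r^{-2})$. Put $\alpha:=-\sum_iA_i\,\gamma(D_i,\cdot)$. Then
\[
\delta(\alpha v)=\sum_i\Div_{g_S}\big((A_iv)D_i\big)=\sum_iA_iD_iv+\calO(r^{-2})*v .
\]
This proves \eqref{eq:H1} and \eqref{eq:H2}. Estimate \eqref{eq:H3} follows from Lemma \ref{lem:rapid}.
\end{proof}

\section{Energy bounds}\label{sec:energy}

In this section $f=e^s$, and $(u,v)$ is any pair of smooth vector valued functions on $[s_0,+\infty)\times S$ satisfying \eqref{eq:H1}--\eqref{eq:H3}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm on $\{s\}\times S$. They are taken with the fixed measure $d\mu_{g_S}$, and one-forms are measured with $\gamma(s)$. With these conventions, $\delta$ is the adjoint of $d$.

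Given a parameter $\tau\ge0$, define functions $\lambda$, $\mu\ge0$, $\kappa$ and $\Theta$ of $s$ by
\[
\lambda:=\tau\sqrt f,\qquad \mu^2+f\mu=\lambda,\qquad \kappa:=1+\frac\mu f,\qquad \Theta(s):=\exp\int_{s_0}^s\mu .
\]
Differentiating the equation for $\mu$ gives $(2\mu+f)\dot\mu=\frac12\mu(\mu-f)$. Hence
\begin{equation}\label{eq:mu}
|\dot\mu|\le\mu\le\sqrt\lambda,\qquad |\dot\kappa|\le2\kappa,\qquad \mu\le\tau e^{-s/2}.
\end{equation}
By the last inequality, $\mu$, $\kappa$ and $\Theta$ are bounded for each fixed $\tau$. Set
\[
U:=\Theta u,\qquad V:=\Theta v,\qquad Z:=dU+\alpha V,\qquad P_\tau:=\|\dot U\|^2+\kappa\|V\|^2 .
\]
Our energy is
\begin{equation}\label{eq:energy}
\calE_\tau:=\|Z\|^2+\|U\|^2-\lambda\|U\|^2-P_\tau .
\end{equation}
Errors will be measured by the same expression with all signs positive,
\[
N_\tau:=\|Z\|^2+\|U\|^2+\lambda\|U\|^2+P_\tau=\calE_\tau+2\lambda\|U\|^2+2P_\tau .
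\]
For $\tau=0$ there is no weight: $\lambda=\mu=0$, $\kappa=\Theta=1$ and $P_0=\|\dot u\|^2+\|v\|^2$.

\begin{lemma}[Energy inequality]\label{lem:energy}
There are constants $C$, $C_1$ and $s_1\geq s_0$, independent of $\tau\ge0$, such that for $s\ge s_1$,
\begin{equation}\label{eq:master}
\dot\calE_\tau\le-2\kappa fP_\tau-\frac\lambda2\|U\|^2+C\sqrt{\kappa P_\tau N_\tau}+\frac CfN_\tau,
\end{equation}
and consequently
\begin{equation}\label{eq:monotone}
\frac d{ds}\Big(e^{C_1/f}\calE_\tau\Big)\le-fP_\tau .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\tau$. No constant in this proof depends on it. We have
\[
\Theta\dot u=\dot U-\mu U,\qquad \Theta\ddot u=\ddot U-2\mu\dot U+(\mu^2-\dot\mu)U .
\]
Multiply \eqref{eq:H2} by $\Theta$. Since $|\dot\mu|\,\|U\|\le\mu\|U\|\le\sqrt N$ by \eqref{eq:mu}, and $\|dU\|\le\|Z\|+C\|V\|$, we find
\[
\ddot U=(f+2\mu)\dot U-\lambda U+\delta Z+F,\qquad \dot V=\kappa fV+G,\qquad \|F\|+\|G\|\le C\sqrt N .
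\]
The equation for $V$, together with \eqref{eq:H1} and $\kappa\|V\|\le\sqrt{\kappa P}$, gives
\[
\dot Z=d\dot U+H,\qquad H:=\dot\alpha V+\alpha(\kappa fV+G),\qquad \|H\|\le C\sqrt{\kappa P}+\frac Cf\sqrt N .
\]
Now differentiate \eqref{eq:energy}. The term $2\langle Z,d\dot U\rangle$ cancels with $-2\langle\delta Z,\dot U\rangle$, and the two terms $\pm2\lambda\langle U,\dot U\rangle$ cancel as well. Since $\dot\lambda=\lambda/2$, we are left with
\begin{align*}
\dot\calE={}&-2(f+2\mu)\|\dot U\|^2-2\kappa^2f\|V\|^2-\frac\lambda2\|U\|^2\\
&+2\langle Z,H\rangle+2\langle U-F,\dot U\rangle-2\kappa\langle G,V\rangle-\dot\kappa\|V\|^2-\int_S\dot\gamma(Z^\sharp,Z^\sharp)\,d\mu_{g_S}.
\end{align*}
The first line is at most $-2\kappa fP-\frac\lambda2\|U\|^2$, because $f+2\mu\ge\kappa f$. Each term of the second line is at most $C\sqrt{\kappa PN}+CN/f$. For the fourth one, this is because $|\dot\kappa|\,\|V\|^2\le2P\le2\sqrt{PN}$. This proves \eqref{eq:master}.

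By Young's inequality, \eqref{eq:master} implies
\[
\dot\calE\le-\frac32\kappa fP-\frac\lambda2\|U\|^2+\frac{C_1}f\big(\calE+2\lambda\|U\|^2+2P\big)
\]
for some $C_1>0$. If $f\ge\max(4C_1,1)$, the right side is at most $C_1f^{-1}\calE-fP$. This gives \eqref{eq:monotone}.
\end{proof}

We apply the lemma twice. The choice $\tau=0$ produces the limit at infinity.

\begin{prop}\label{prop:limit}
The function $fP_0$ is integrable on $[s_1,+\infty)$, and there is $u_\infty\in L^2(S)$ such that, for large $s$,
\begin{equation}\label{eq:limit}
\|u-u_\infty\|^2\le Cf^{-1},\qquad \|\dot u\|+\|v\|\le C\big(\|u\|+\|du\|\big).
\end{equation}
\end{prop}

\begin{proof}
We claim that $\calE_0\ge0$ on $[s_1,+\infty)$. If not, \eqref{eq:monotone} shows that $\calE_0<0$ for all large $s$. For such $s$ we have $N_0=\calE_0+2P_0\le2P_0$, while $P_0\ge-\calE_0$ always holds. So \eqref{eq:master} gives
\[
-\dot\calE_0\ge(2f-C)P_0\ge(2f-C)(-\calE_0)
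\]
for large $s$. Integrating, we get $P_0\ge-\calE_0\ge cf^{-C}e^{2f}$ for some $c>0$. This contradicts \eqref{eq:H3} and proves the claim.

The claim and \eqref{eq:monotone} show that $fP_0$ is integrable. For $s'\ge s\geq s_1$, the Cauchy--Schwarz inequality then yields
\[
\|u(s')-u(s)\|^2\le\int_s^{s'}f^{-1}\cdot\int_s^{s'}f\|\dot u\|^2\le Ce^{-s}.
\]
This gives $u_\infty$ and the first estimate in \eqref{eq:limit}. Finally, $\calE_0\ge0$ implies
\[
\|\dot u\|^2+\|v\|^2\le\|u\|^2+2\|du\|^2+Cf^{-2}\|v\|^2,
\]
and the last term is absorbed by the left side when $s$ is large.
\end{proof}

A large value of $\tau$ gives unique continuation.

\begin{prop}\label{prop:unique}
If $u_\infty=0$, then $u\equiv0$ on $[s_1,+\infty)\times S$.
\end{prop}

\begin{proof}
Suppose that $\|u(s_2)\|\ne0$ for some $s_2\ge s_1$. Since
\[
\Theta^{-2}\calE_\tau\le\|du+\alpha v\|^2+\big(1-\tau\sqrt f\big)\|u\|^2,
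\]
we can fix $\tau$ so large that $\calE_\tau(s_2)<0$. By \eqref{eq:monotone}, there is $c>0$ such that $\calE_\tau\le-c$ on $[s_2,+\infty)$. The functions $\mu$, $\kappa$ and $\Theta$ are bounded, so \eqref{eq:limit} with $u_\infty=0$ gives, for large $s$,
\[
c\le-\calE_\tau\le\lambda\|U\|^2+P_\tau\le C_\tau\big(\sqrt f\,\|u\|^2+P_0\big)\le C'_\tau\big(e^{-s/2}+P_0\big).
\]
The right side is integrable in $s$ by Proposition \ref{prop:limit}, which is absurd.
\end{proof}

\section{Decay estimates and the trace at infinity}\label{sec:trace}

We return to $w=\Psi\calR$ and $y=\Psi h$. Since Proposition \ref{prop:limit} applies to every derivative along $S$, the remaining asymptotics only require solving an ODE along each ray.

\begin{prop}\label{prop:smooth}
We have $y=\calO(r^{-2})$ and $w=w_\infty+\calO(r^{-2})$, where $w_\infty$ is a smooth vector valued function on $S$.
\end{prop}

\begin{proof}
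Let $W:=(\dot w,y)$. By Proposition \ref{prop:system},
\begin{equation}\label{eq:W}
\dot W-fW=Q,\qquad Q=\calO(1)*D^{\le2}(w,W).
\end{equation}
We show by induction on $j\geq 0$ that
\begin{equation}\label{eq:induction}
\partial_s^{\,l}D^{\le k}(w,W)\ \text{ is bounded for all $l\le j$ and all $k$.}
\end{equation}
By Corollary \ref{coro:system} and the first estimate in \eqref{eq:limit}, $\|D^{\le k}w\|$ is bounded for each $k$. By the second estimate, so is $\|D^{\le k}W\|$. The Sobolev embedding theorem on $S$ now gives the case $j=0$.

Use $f$ in place of $s$ as the radial variable, so that $\partial_s=f\partial_f$. Then \eqref{eq:W} reads $\partial_f(e^{-f}W)=e^{-f}Q/f$. As $W$ is bounded,
\begin{equation}\label{eq:duhamel}
W(f,\cdot)=-\int_0^{+\infty}e^{-t}\,\frac{Q(f+t,\cdot)}{f+t}\,dt .
\end{equation}
Assume \eqref{eq:induction} for some $j$. Then $|\partial_f^{\,l}D^{\le k}(Q/f)|\le C_{j,k}f^{-1-l}$ for $l\le j$. Differentiating \eqref{eq:duhamel} gives the same bounds for $W$. In other words, $\partial_s^{\,l}D^{\le k}(fW)$ is bounded for $l\le j$. Since $\dot W=fW+Q$, and since $\dot w$ is part of $W$, we obtain \eqref{eq:induction} for $j+1$.

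Along the way we have bounded all derivatives of $fW$, so $W=\calO(r^{-2})$. The limit $w_\infty$ of $w$ lies in every Sobolev space of $S$, and $w-w_\infty=\calO(r^{-2})$ by \eqref{eq:rays}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Existence of the trace.} By \eqref{eq:y} and Proposition \ref{prop:smooth},
\[
f^{\frac n2}e^fh=fy=-2w_\infty+\calO(r^{-2}).
\]
Being a limit of lists of components of symmetric $2$-tensors, $-2^{n+1}w_\infty$ is the list of components of a smooth symmetric $2$-tensor $h_\infty$ on the cone. These components do not depend on $r$. In view of \eqref{eq:f},
\begin{equation}\label{eq:expansions}
r^ne^{\frac{r^2}4}h=h_\infty+\calO(r^{-2}),\qquad e^f\calR=-\frac18r^{2-n}h_\infty+\calO(r^{-n}).
\end{equation}

\textit{Unique continuation.} If $h$ vanishes near infinity, then clearly $h_\infty=0$. Conversely, if $h_\infty=0$, then $w_\infty=0$. Proposition \ref{prop:unique}, applied to the pair given by Corollary \ref{coro:system} with $k=0$, shows that $\calR=0$ for $s\ge s_1$. By \eqref{eq:ode}, the components of $h$ are constant along rays in this region. They tend to zero, so $h=0$ there.

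\textit{The radial direction.} The one-form $h(X,\cdot)$ is the differential of $f_2-f_1$, so it is closed on $E$. By \eqref{eq:expansions},
\[
h(X,\cdot)=e^{-\frac{r^2}4}\omega,\qquad \omega=\tfrac12r^{1-n}h_\infty(\partial_r,\cdot)+\calO(r^{-1-n}).
\]
Hence $\frac r2\,dr\wedge\omega$ equals the exterior derivative of $\omega$, which is $\calO(r^{-n})$. It follows that $dr\wedge h_\infty(\partial_r,\cdot)=\calO(r^{-2})$. The norm of this form does not depend on $r$, so the form vanishes. Thus
\[
h_\infty=a\,dr^2+r^2\sigma
\]
for a function $a$ and a symmetric $2$-tensor $\sigma$ on $S$.

\textit{The divergence.} Subtract the two identities \eqref{eq:id-div}. By \eqref{eq:diff-div} and \eqref{eq:expansions},
\[
\Div_g(e^f\calR)=e^f(\Div_{g_1}-\Div_{g_2})\Ric(g_2)=\calO(r^{-3})*e^fY^{\le1}h=\calO(r^{-1-n}).
\]
Inserting the expansion of $e^f\calR$ and using $g=g_C+\calO(r^{-2})$, we get $\Div_{g_C}(r^{2-n}h_\infty)=\calO(r^{-1-n})$. On the other hand, a direct computation on the cone gives
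\[
\Div_{g_C}(r^{2-n}h_\infty)=r^{1-n}\big((a-\tr_{g_S}\sigma)\,dr+r\Div_{g_S}\sigma\big).
\]
The norm of the one-form in parentheses does not depend on $r$, so this form vanishes too. Therefore $a=\tr_{g_S}\sigma$ and $\Div_{g_S}\sigma=0$.
\end{proof}

\begin{rk}\label{rk:rates}
The rescaled difference used in \cite{DS} is $\hat h:=(4f)^{n/2}e^fh=h_\infty+\calO(r^{-2})$. Since $\nabla^{g_C}_{\partial_r}h_\infty=0$, we have pointwise
\[
r^2|\hat h-h_\infty|+r|\nabla^g\hat h|+r^3|\nabla^g_{\partial_r}\hat h|+r^2\big|\hat h(\partial_r,\cdot)-\tfrac12(\tr_g\hat h)\,dr\big|\le C .
\]
Moreover, either $\hat h$ vanishes near infinity or $\rho^{1-n}\int_{\{4f=\rho^2\}}|\hat h|^2$ has a positive limit. For the difference of two solitons, the integral estimates of \cite[Theorem 7.1 and Proposition 7.6]{DS} follow by integration, without the loss of $\varepsilon$ in their exponents. The constants depend on the solitons, as they do there.
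\end{rk}

\section{The relative entropy}\label{sec:entropy}

The weighted volume $e^fd\mu_g$ has density comparable to $r^{n-1}e^{r^2/4}$, so the decay \eqref{eq:main} just fails to be integrable. The soliton identities show that the ratio of the two weighted volumes approaches $1$ faster, by a factor $r^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $\nu_i:=e^{f_i}d\mu_{g_i}$. As observed in \cite{DS}, changing variables by the flow of each soliton shows that the $i$-th integral equals $(4\pi)^{-n/2}\nu_i(\{f_i\le R\})$ for all $t>0$. The compact sets $M_i\setminus E$ contribute constants once $R$ is large. It thus suffices to prove that $\nu_2(B_2)-\nu_1(B_1)$ has a finite limit as $R\to+\infty$, where $B_i:=E\cap\{f_i\le R\}$.

On $E$, write $\phi:=f_2-f_1$ and $\nu_2=e^\psi\nu_1$. Both $\phi$ and $\psi$ tend to zero at infinity, by \eqref{eq:gauge} and \eqref{eq:f}. By \eqref{eq:id-f}, $Xf_i=g_i(X,X)$ and $\Li_X\nu_i=(f_i+\frac n2)\nu_i$. Taking differences gives
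\[
X\phi=h(X,X),\qquad X\psi=\phi .
\]
We integrate these two equations from infinity, one after the other. Using Theorem \ref{thm:main} and the inequality $\int_r^{+\infty}\rho^{1-p}e^{-\rho^2/4}\,d\rho\le2r^{-p}e^{-r^2/4}$, valid for $p\ge0$, we obtain
\begin{equation}\label{eq:phipsi}
|\phi|\le Cr^{-n}e^{-\frac{r^2}4},\qquad |\psi|\le Cr^{-n-2}e^{-\frac{r^2}4}.
\end{equation}
Since $\nu_i\le Cr^{n-1}e^{r^2/4}\,dr\,d\mu_{g_S}$, it follows that $|\nu_2-\nu_1|\le Cr^{-3}\,dr\,d\mu_{g_S}$. This measure has finite mass on $E$, so $\nu_2(B_1)-\nu_1(B_1)$ has a finite limit.

It remains to compare $B_1$ with $B_2$. For large $R$, the ray over $\theta\in S$ leaves $B_i$ at a single radius $r_i=r_i(\theta,R)$, and $|r_i^2/4-R|\le C$ by \eqref{eq:f}. We have $f_2(r_1,\theta)-f_2(r_2,\theta)=\phi(r_1,\theta)$ and $\partial_rf_2\ge r/4$. Hence \eqref{eq:phipsi} gives
\[
|r_2-r_1|\le CR^{-\frac{n+1}2}e^{-R}.
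\]
Between these two radii, the density of $\nu_2$ is at most $CR^{\frac{n-1}2}e^R$. Therefore $|\nu_2(B_2)-\nu_2(B_1)|\le C/R$, which tends to zero.
\end{proof}

\end{document}
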